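# Optimal aggregation of density estimators without sample splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $M$ arbitrary estimators computed from the same $n$ observations, we ask how closely the risk of the best one can be matched without further data. For the $L^2$ risk and densities bounded above and below, the optimal remainder is of order $\min(1,(\log M)/\sqrt n)$, whereas it is $(\log M)/n$ for a deterministic dictionary. It is attained by an explicit convex combination of the given estimators. The weights come from a validation scheme in which each held-out observation is replaced by a synthetic one, and no stability or complexity condition is imposed on the estimators. A pilot estimator with risk at most $r$ reduces the remainder to $\sqrt{r/n}\,\log M$, which is again optimal. If the density may vanish, the remainder cannot tend to zero, even for $M=2$. We obtain the corresponding rates for regression with unknown random design and for the Gaussian sequence model. In the latter, the remainder must grow polynomially with the dimension even for two convex penalized least squares estimators.

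## 1. Introduction

Let $X_1,\dots,X_n$ be independent observations with an unknown density $f$ on a $\sigma$-finite measure space $(\mathcal X,\mu)$. The risk of a possibly randomized estimator $T$ is
$$R(T,f)=\mathbb E_f\|T-f\|^2,$$
where $\|\cdot\|$ is the norm of $L^2(\mu)$. Given estimators $\hat f_1,\dots,\hat f_M$, all computed from $X_1,\dots,X_n$, we look for an estimator $\hat f$, based on the same observations, such that
$$R(\hat f,f)\le \min_{j\le M}R(\hat f_j,f)+\psi_{n,M}\tag{1.1}$$
with the smallest possible remainder $\psi_{n,M}$.

For deterministic candidates $f_1,\dots,f_M$ the problem is solved, and the optimal remainder is of order $(\log M)/n$ [11, 20, 29]. Bellec [6, Theorem 3.1] proved the corresponding bound in deviation. If $f$ and the $|f_j|$ are bounded by $L$ and $\pi$ is a prior on $\{1,\dots,M\}$, his aggregate $\tilde f$ satisfies, for every $x>0$ and with probability at least $1-e^{-x}$,
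$$\|\tilde f-f\|^2\le\min_{j\le M}\Big(\|f_j-f\|^2+\frac{20L}{3n}\Big(\log\frac1{\pi_j}+x\Big)\Big).\tag{1.2}$$
To apply such a bound to estimators, one splits the sample. The benchmark is then the best estimator trained on part of the data, which can be much worse than the benchmark in (1.1). The introduction of [6] mentions aggregation on the same data as a separate problem. To our knowledge, neither its optimal rate nor the possibility of $\psi_{n,M}\to0$ was known for arbitrary estimators.

Our contributions are as follows.

- We construct a convex combination of the full-sample estimators that satisfies (1.1) with $\psi_{n,M}$ of order $(\log M)/\sqrt n$ (Theorem 3.1). The estimators are used as black boxes. A pilot estimator with risk at most $r$ improves the remainder to $\sqrt{r/n}\,\log M$.
- We prove a matching lower bound in the three parameters $n,M,r$ (Theorem 2.1 and Corollary 3.1). The rate $(\log M)/n$ is out of reach even if a leading constant larger than one is allowed (Theorem 2.2). An upper bound on $f$, which suffices for (1.2), does not even give $\psi_{n,2}\to0$ (Proposition 2.1).
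- We determine the optimal remainder for binary regression with unknown design (Section 3.4) and for the Gaussian sequence model (Theorem 4.1). Theorem 4.2 shows that the logarithmic remainder known for affine estimators cannot be extended to convex penalized least squares estimators by any procedure.

Earlier work falls into three groups.

- Oracle inequalities on the same data are known for structured families. These include kernel density estimators [15, 26] and, in Gaussian reg ression, projection and affine estimators [7, 12, 13, 22]. For affine estimators with operator norm at most one, the remainder is of order $\sigma^2\log M$ [7]. Bellec and Zhang [8] study selection among Lipschitz estimators, with a remainder that grows with the dimension.
- Baraud [4] and Baraud, Giraud and Huet [5] allow arbitrary estimators. Their leading constant exceeds one, and their bounds involve the distance from each estimator to a prescribed collection of models.
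- Oracle inequalities for cross-validation [21, 27] allow arbitrary estimators but use the smaller training sample as the benchmark. Guarantees after refitting on all the data rely on stability assumptions [21]. Luo and Barber [23] prove strong limitations on assumption-free tests for the risk of a black box.

Our procedure is assembled from known parts. The insertion of a synthetic point is the shuffling method of sample amplification [2, 3]. The weight update is the fixed-share rule of Herbster and Warmuth [18], used for progressive validation as in [9, 11, 29]. The new idea is to iterate the amplification step. This makes the sequence of weights almost stationary, so that a cumulative regret bound controls the last step alone, which is the step that uses the real sample.

Section 2 gives the lower bounds. Section 3 presents the procedure and its oracle inequality. Section 4 treats the Gaussian sequence model, and Section 5 contains the remaining proofs. Priors $\pi$ have positive entries, and $M\ge2$ throughout. Unless stated otherwise, $c$ and $C$ denote positive absolute constants.

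## 2. Limits on reusing the sample

In this section $\mu$ is the Lebesgue measure on $[0,1)$. We write $\varepsilon_1,\varepsilon_2,\dots$ for the Rademacher functions, which are independent uniform signs under $\mu$.

The following reduction will be used several times. Let $(f,J)$ be a random pair with finitely many values, where $J\in\{1,\dots,M\}$. Let $\bar f$ be the posterior mean of $f$, and let $\bar f_j$ be the posterior mean given also $J=j$. The $\bar f_j$ are estimators, and every estimator $T$ satisfies
$$\max_f\Big(R(T,f)-\min_jR(\bar f_j,f)\Big)\ \ge\ \mathbb E\|\bar f-f\|^2-\mathbb E\|\bar f_J-f\|^2=\mathbb E\|\bar f_J-\bar f\|^2.\tag{2.1}$$

### 2.1. Densities that may vanish

**Proposition 2.1.** For every $n\ge1$ there are two estimators $\hat f_1,\hat f_2$ such that, for every estimator $T$, some density $f\le2$ satisfies
$$R(T,f)\ge\min_{j=1,2}R(\hat f_j,f)+\frac16 .$$

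*Proof.* Let $f$ be uniform among the densities $1+\varepsilon_k$, $k\le N$. The posterior is uniform on the indices $k$ such that $\varepsilon_k(X_i)=1$ for all $i$. Their number is $1+B$, where $B$ is binomial with parameters $N-1$ and $2^{-n}$. By orthonormality, the Bayes risk is
$$1-\mathbb E\frac1{1+B}=1-\frac{1-(1-2^{-n})^N}{N2^{-n}}.$$
Take $N=2^{n+1}$, and let $J$ indicate which half of the indices contains the true one. With $q=(1-2^{-n})^{2^n}\le1/e$, the difference of Bayes risks in (2.1) is $(1-q)-(1-q^2)/2=(1-q)^2/2>1/6$. ∎

### 2.2. Densities bounded away from zero

For $0<r\le1$, let $\mathcal F(r)$ be the set of densities with $1/2\le f\le2$ and $\|f-1\|^2\le r$. The second constraint is automatic when $r=1$.

**Theorem 2.1 (Lower bound).** There are absolute constants $c,C_0>0$ such that the following holds. If $C_0/n\le r\le1$, there exist estimators $\hat f_1,\dots,\hat f_M$ such that
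$$\inf_T\sup_{f\in\mathcal F(r)}\Big(R(T,f)-\min_jR(\hat f_j,f)\Big)\ge c\min\Big(r,\sqrt{\frac rn}\,\log M\Big).$$

**Theorem 2.2 (Larger leading constants).** For every $A\ge1$ there are $c_A,C_A>0$ such that, if $\min(n,M)\ge C_A$, some estimators $\hat f_1,\dots,\hat f_M$ satisfy
$$\inf_T\sup_{f\in\mathcal F(1)}\Big(R(T,f)-A\min_jR(\hat f_j,f)\Big)\ge c_A\min\Big(1,\frac{(\log M)^2}n\Big).$$

Both theorems are proved in Section 5.2. The densities form a random code divided into $M$ groups, as in Wyner's wiretap construction [28]. The code passes from undecodable to decodable within about $\sqrt n$ observations, the scale familiar from finite-blocklength coding [25]. Knowing the group is worth about $\log M$ observations, so it raises the probability of decoding by about $(\log M)/\sqrt n$.

## 3. Optimal bounds for a padded validation procedure

### 3.1. From synthetic observations to a sharp oracle inequality

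Assume that $f\le L$. Projecting each $\hat f_j$ onto the closed convex set $\{g:0\le g\le L,\ \int g\,d\mu\le1\}$ does not increase its loss, so we assume that the estimators take values in this set. For a sample $S\in\mathcal X^n$, a point $V\in\mathcal X$ and a probability vector $w$, put
$$\hat f_w(S)=\sum_jw_j\hat f_j(S),\qquad \gamma_w(S,V)=\|\hat f_w(S)\|^2-2\hat f_w(S)(V).$$
We write $\gamma_j$ when $w$ is the $j$th vertex of the simplex.

Fix $0\le m\le n$ and a *pilot* density $h$ computed from the first $m$ observations. If $m=0$, then $h$ is a fixed density.

**Padding.** Given $S=(x_1,\dots,x_n)$, draw $x_{n+1}$ from $h$. Draw $I$ uniformly from $\{m+1,\dots,n+1\}$ and exchange $x_I$ with $x_{n+1}$. Return the first $n$ entries as a training sample and the last entry as a validation point.

Start from $S_0=(X_1,\dots,X_n)$, and obtain $(S_k,V_k)$ by padding $S_{k-1}$ with fresh randomness. Every $S_k$ has size $n$, and the first $m$ entries never change.

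**Weights.** Fix a prior $\pi$, a temperature $\beta>0$ and $\tau\in(0,1/2]$. Define a map on the simplex by
$$U_{S,V}(w)_j=(1-\tau)\frac{w_je^{-\gamma_j(S,V)/\beta}}{\sum_lw_le^{-\gamma_l(S,V)/\beta}}+\tau\pi_j .$$
With $K=\lceil1/\tau\rceil$, set
$$w^0=\pi,\qquad w^k=U_{S_1,V_1}\circ\cdots\circ U_{S_k,V_k}(\pi),\qquad \hat w=\frac1K\sum_{k=0}^{K-1}w^k.\tag{3.1}$$
Thus the updates run from the most heavily padded sample towards the real one. The aggregate is
$$\hat f=\sum_{j=1}^M\hat w_j\,\hat f_j(X_1,\dots,X_n).\tag{3.2}$$
Its computation takes $K$ calls to each estimator.

The pilot enters the bound through
$$\chi(f)=\mathbb E_f\int\frac{(h-f)^2}f\,d\mu ,$$
with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$.

**Theorem 3.1.** Let $\hat f_1,\dots,\hat f_M$ be arbitrary estimators, and let $\hat f$ be given by (3.2) with $\beta=16L$. For every density $f\le L$,
$$R(\hat f,f)\le\min_{j\le M}\Big(R(\hat f_j,f)+32L\,\rho\log\frac{e\rho}{\tau\pi_j}\Big),\qquad \rho=\max\bigg(\tau,\sqrt{\frac{\chi(f)}{n+1-m}}\bigg).$$

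Finiteness of $\chi(f)$ is a weak requirement. It suffices that $f$ be bounded below on one known set of finite positive measure, since $h$ can be taken uniform on that set.

The theorem follows from a general statement that does not refer to densities.

**Proposition 3.1.** Let $(S,V)$ have law $P$. Let $\gamma_w(S,V)$ be bounded, measurable and convex in $w$. Assume that, for every probability vector $w$,
$$\mathbb E\Big[\log\sum_lw_le^{(\gamma_w-\gamma_l)/\beta}\ \Big|\ S\Big]\le\delta .\tag{3.3}$$
Suppose that a randomized map sends $S$ to a pair with law $(1+\xi)P$, where $\mathbb E\xi^2\le\rho^2$ and $\rho\ge\tau$. Iterate this map from $S_0=S$ and define $\hat w$ by (3.1). Then, for every $j$,
$$\mathbb E\gamma_{\hat w}(S,V)\le\mathbb E\gamma_j(S,V)+2\beta\rho\log\frac{e\rho}{\tau\pi_j}+\beta\delta .$$

With $\delta=0$, condition (3.3) is the usual condition for fast aggregation of a deterministic dictionary [1, 20]. We shall use the elementary inequality
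$$\xi\log\frac1w\le|\xi|\log\frac\rho q+\frac{\xi^2}{2\rho}+\frac q{2w}\qquad(\xi\in\mathbb R,\ 0<w\le1,\ 0<q\le\rho).\tag{3.4}$$
To check it, put $y=\log(q/(\rho w))$. The left side is at most $|\xi|\log(\rho/q)+|\xi|y_+$. Moreover $|\xi|y_+\le\xi^2/(2\rho)+\rho y_+^2/2$ and $y_+^2\le e^y$.

*Proof of Proposition 3.1.* Fix $j$ and let $\Phi_k=\mathbb E\log(1/w_j^k)$. Write $w^k=F_k(S,\omega)$, where the auxiliary randomness $\omega$ is independent of $(S,V)$. Let
$$W=U_{S,V}(F_k(S,\omega))$$
be the weights that one further real observation $V$ would produce.

By construction, $w^{k+1}=U_{S_1,V_1}(F_k(S_1,\omega'))$, where $\omega'$ is a copy of $\omega$ independent of $(S_1,V_1)$. Since $(S_1,V_1)$ has law $(1+\xi)P$,
$$\Phi_{k+1}=\mathbb E\Big[(1+\xi)\log\frac1{W_j}\Big].\tag{3.5}$$

Write $w=w^k$ and $Z=\sum_lw_le^{(\gamma_w-\gamma_l)/\beta}$, with all losses evaluated at $(S,V)$. The definition of $U$ gives $W_j-\tau\pi_j=(1-\tau)w_je^{(\gamma_w-\gamma_j)/\beta}/Z$. Taking logarithms,
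$$\frac{\gamma_w-\gamma_j}\beta=\log Z+\log\frac1{w_j}-\log\frac1{W_j}+\log\Big(1-\frac{\tau\pi_j}{W_j}\Big)+\log\frac1{1-\tau}.$$
Apply (3.3) conditionally on $\omega$, and then (3.5). Since $\log(1-a)\le-a$ and $\log(1/(1-\tau))\le3\tau/2$,
$$\frac{\mathbb E[\gamma_{w^k}-\gamma_j]}\beta\le\delta+\Phi_k-\Phi_{k+1}+\mathbb E\Big[\xi\log\frac1{W_j}-\frac{\tau\pi_j}{W_j}\Big]+\frac{3\tau}2 .$$
By (3.4) with $q=\tau\pi_j$, the expectation on the right is at most $\rho\log(\rho/(\tau\pi_j))+\rho/2$.

Average over $k<K$ and use convexity in $w$. The potentials telescope, and
$$\frac{\Phi_0-\Phi_K}K\le\tau\log\frac1{\pi_j}\le\rho\log\frac\rho{\tau\pi_j}.$$
As $\rho/2+3\tau/2\le2\rho$, the claim follows. ∎

*Proof of Theorem 3.1.* We may assume that $\chi(f)<\infty$. Let $S=(X_1,\dots,X_n)$, and let $V=X_{n+1}$ be a further observation, used only in the analysis. Then $\mathbb E[\gamma_w\mid S]=\|\hat f_w-f\|^2-\|f\|^2$.

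Relative to the law of $(S,V)$, the padded sample has density
$$1+\xi=\frac1{n+1-m}\sum_{i=m+1}^{n+1}\frac{h(X_i)}{f(X_i)} .$$
Given $X_1,\dots,X_m$, the summands are independent with mean one. Hence $\mathbb E\xi^2=\chi(f)/(n+1-m)$.

To verify (3.3) with $\delta=0$, fix $S$ and put $\Delta_l=\gamma_l-\gamma_w$. Since $0\le\hat f_l\le L$, $\|\hat f_l\|^2\le L$ and $f\le L$,
$$|\Delta_l|\le3L,\qquad \mathbb E[\Delta_l^2\mid S]\le16L\|\hat f_l-\hat f_w\|^2,\qquad\sum_lw_l\Delta_l=\sum_lw_l\|\hat f_l-\hat f_w\|^2.$$
The inequality $e^{-a}\le1-a+a^2$ for $|a|\le1$ gives $\mathbb E[\sum_lw_le^{-\Delta_l/\beta}\mid S]\le1$ when $\beta=16L$. Jensen's inequality yields (3.3), and Proposition 3.1 applies. ∎

### 3.2. The optimal rate

Let $\mu$ be a probability measure, $1/L\le f\le L$ and $n\ge4L$. Take $m=0$, $h=1$, $\tau=\sqrt{L/n}$ and the uniform prior. Then $\chi(f)\le L$, and Theorem 3.1 reads
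$$R(\hat f,f)\le\min_jR(\hat f_j,f)+32L^{3/2}\,\frac{\log(eM)}{\sqrt n}.$$
This requires only $O(\sqrt n)$ calls to each estimator. The rate is optimal, and so is its dependence on the accuracy of the pilot.

**Corollary 3.1 (Optimal remainder).** There is an absolute constant $C_0$ such that, for $C_0/n\le r\le1$,
$$\sup_{\hat f_1,\dots,\hat f_M}\ \inf_T\ \sup_{f\in\mathcal F(r)}\Big(R(T,f)-\min_jR(\hat f_j,f)\Big)\asymp\min\Big(r,\sqrt{\frac rn}\,\log M\Big),$$
up to absolute constants.

*Proof.* The lower bound is Theorem 2.1. The estimator $T=1$ gives the upper bound $r$. For the other bound, take $C_0\ge8$ and apply Theorem 3.1 with $L=2$, $m=0$, $h=1$, the uniform prior and $\tau=\sqrt{2r/n}$. On $\mathcal F(r)$ we have $\chi(f)\le2r$, so $\rho=\tau$. ∎

The pilot can be built from the candidates themselves. Suppose that they are also defined for samples of size $q=\lfloor n/4\rfloor\ge1$, and let $R_k^*(f)$ be the smallest of their risks at sample size $k$.

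**Corollary 3.2 (Adaptive remainder).** Let $\mu$ be a probability measure. There is an aggregate of the form (3.2) such that, for every density with $1/L\le f\le L$,
$$R(\hat f,f)\le R_n^*(f)+C_L\,\frac{\log(nM)}{\sqrt n}\Big(R_q^*(f)+\frac{\log M}n\Big)^{1/2},$$
where $C_L$ depends only on $L$.

*Proof.* Train the candidates on the first $q$ observations and aggregate them on the next $q$ by (1.2), with the uniform prior. Let $h$ be the projection of the result onto the densities bounded by $L$. Integrating (1.2) gives
$$\chi(f)\le L\,R(h,f)\le C_L\Big(R_q^*(f)+\frac{\log M}n\Big).$$
Also $\chi(f)\le2L^2$. Apply Theorem 3.1 with $m=2q$, $\tau=1/n$ and the uniform prior. ∎

In particular, $R(\hat f,f)\le(1+o(1))R_n^*(f)$ whenever $R_q^*=O(R_n^*)$ and $nR_n^*/\log^2(nM)\to\infty$. The smaller sample size appears only in the remainder.

### 3.3. A bound with exponential tails

The loss of a random candidate fluctuates, so a deviation bound should compare tails. Padding combined with (1.2) gives such a comparison.

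**Proposition 3.2.** Let $\mu$ be a probability measure and $k=\lfloor\sqrt{n/L}\rfloor\ge1$. There is an estimator $\tilde f$ such that, for every density with $1/L\le f\le L$, every $j$ and all $t,x>0$,
$$\mathbb P_f\Big(\|\tilde f-f\|^2>t+\frac{20L}{3k}\Big(\log\frac1{\pi_j}+x\Big)\Big)\le e^{-x}+\Big(e\,\mathbb P_f\big(\|\hat f_j-f\|^2>t\big)\Big)^{1/2}.$$

*Proof.* Choose a uniformly random set $I$ of $k$ indices, and replace the corresponding observations by independent draws from $\mu$. Compute the candidates on this sample, and aggregate them by (1.2) on the $k$ removed observations.

The modified sample has likelihood ratio $\mathbb E_I\prod_{i\in I}f(x_i)^{-1}$ with respect to the original one. If $I'$ is an independent copy of $I$, its second moment is at most
$$\mathbb EL^{|I\cap I'|}\le\big(1+k(L-1)/n\big)^k\le e,$$
by the comparison between sampling without and with replacement [19, Theorem 4]. The Cauchy–Schwarz inequality bounds the probability that the modified $j$th candidate has loss above $t$. A union bound with (1.2) concludes the proof. ∎

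We do not claim that this tail bound is optimal.

### 3.4. Regression with unknown design

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)$, where $Y\in[0,1]$ and the law of $X$ is arbitrary and unknown. The candidates are arbitrary learning algorithms with predictions in $[0,1]$, and $R(\hat g)=\mathbb E(Y-\hat g(X))^2$.

Only labels have to be synthesized. Let $h(\cdot\mid x)$ be a pilot conditional law computed from the first $m$ pairs, and let $\chi$ be the expected $\chi^2$-divergence of $h(\cdot\mid X)$ from the law $p(\cdot\mid X)$ of $Y$ given $X$.

Let $S$ consist of the $n$ pairs and the test point $X_{n+1}$, and let $V=Y_{n+1}$. To pad $S$, label the test point using $h$ and exchange the resulting pair with the $I$th pair, with $I$ as before. The covariate in the last position becomes the new test point, and its label is the validation variable.

**Theorem 3.2.** Define $\hat w$ by (3.1) with $\beta=2$ and $\gamma_w=(V-\sum_jw_j\hat g_j(X_{n+1}))^2$. The predictor $\hat g(x)=\sum_j\hat w_j(x)\hat g_j(x)$ satisfies
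$$R(\hat g)\le\min_j\Big(R(\hat g_j)+4\rho\log\frac{e\rho}{\tau\pi_j}\Big),\qquad\rho=\max\bigg(\tau,\sqrt{\frac\chi{n+1-m}}\bigg).$$

*Proof.* The likelihood ratio of the padded sample is the average over $m<i\le n+1$ of $(dh/dp)(Y_i\mid X_i)$. Its variance is $\chi/(n+1-m)$. The function $a\mapsto e^{-a^2/2}$ is concave on $[-1,1]$, so (3.3) holds with $\delta=0$. Apply Proposition 3.1. ∎

For binary labels with $1/4\le\mathbb P(Y=1\mid X)\le3/4$, a fair coin as pilot gives $\chi\le1/3$. With $\tau=1/\sqrt n$, the remainder is at most $4\log(eM)/\sqrt n$ for $n\ge4$.

This order is optimal as long as it is below a constant. Indeed, the proof of Theorem 2.1 applies with $X$ uniform and $\mathbb P(Y=1\mid X)=f_k(X)/2$, for $f_k$ as in (5.1). The only change is that the Rademacher signs are multiplied by $2Y-1$. In the same way, Proposition 2.1 shows that the remainder cannot tend to zero if noiseless labels are allowed.

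**Remark 3.1 (Other losses).** For any loss with values in $[0,1]$, such as the classification error, take $\gamma_w=\sum_jw_j\gamma_j$. Hoeffding's lemma gives (3.3) with $\delta=1/(8\beta^2)$. When $\rho=\tau$, the prior is uniform and $\beta$ is optimized, drawing a candidate according to $\hat w$ gives the remainder $\sqrt{\tau\log(eM)}$. We do not know whether this is optimal.

## 4. Minimax optimality in the Gaussian sequence model

Let $Y=\theta+\sigma Z$, where $\theta\in\mathbb R^n$, $Z$ is standard Gaussian and $\sigma$ is known. Write $R(T,\theta)=\mathbb E\|T-\theta\|^2$. For a pilot estimator $h$, let
$$r(\theta)=\mathbb E\|h(\theta+\sqrt2\,\sigma Z)-\theta\|^2$$
be its risk when the noise variance is doubled.

**Theorem 4.1.**

(i) Let $\hat\theta_1,\dots,\hat\theta_M$ be arbitrary estimators, $\pi$ a prior and $\tau>0$. Put $\rho(\theta)=\max(\tau,\sigma\sqrt{2r(\theta)})$. There is an estimator $\hat\theta$ such that, for all $\theta\in\mathbb R^n$,
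$$R(\hat\theta,\theta)\le\min_j\Big(R(\hat\theta_j,\theta)+\rho(\theta)\log\frac{e\rho(\theta)}{\tau\pi_j}\Big).\tag{4.1}$$

(ii) Up to absolute constants, for all $n\ge1$,
$$\sup_{\hat\theta_1,\dots,\hat\theta_M}\ \inf_T\ \sup_{\theta}\Big(R(T,\theta)-\min_jR(\hat\theta_j,\theta)\Big)\asymp\sigma^2\min(n,\sqrt n\,\log M).$$

Unlike Theorem 3.1, part (i) is an existence statement. With the identity as pilot, $\tau=2\sigma^2\sqrt n$ and the uniform prior, its remainder is $2\sigma^2\sqrt n\log(eM)$.

The lower bounds so far use decoders of random codes as candidates. One might hope that the remainder $\sigma^2\log M$ of the affine case [7] survives for convex penalized least squares estimators, which are $1$-Lipschitz functions of $Y$. It does not.

Identify $\mathbb R^n$ with the symmetric $N\times N$ matrices under the Frobenius norm, so that $n=N(N+1)/2$. Consider the matrix elastic net
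$$\hat\theta^{\,t}=\operatorname*{argmin}_{A\succeq0}\big(\|Y-A\|^2+\|A\|^2+2t\operatorname{tr}A\big)=\tfrac12(Y-t\,\mathrm{Id})_+,\qquad\hat\theta^{\,\infty}=0 .$$

**Theorem 4.2 (Convex penalties).** For every sufficiently large $N$ there is $t>0$ such that
$$\inf_T\sup_\theta\Big(R(T,\theta)-\min\big(R(\hat\theta^{\,t},\theta),R(\hat\theta^{\,\infty},\theta)\big)\Big)\ge c\,\sigma^2n^{1/16}.$$

For two convex penalized estimators, the worst-case remainder therefore lies between the orders $\sigma^2n^{1/16}$ and $\sigma^2n^{1/2}$. We leave the exponent open. We also do not know how far $r(\theta)$ in (4.1) can be replaced by the risk of the best candidate at the original noise level.

## 5. Proofs

### 5.1. Thresholds for random codes

Let $Q$ be a probability measure. Let $\Lambda_1,\dots,\Lambda_N\ge0$ be random variables that, under $Q$ and conditionally on some $\sigma$-field $\mathcal A$, are i.i.d. with mean one. Put $P_k=\Lambda_kQ$. Assume that under $P_1$ the variable $\log\Lambda_1$ has mean $u$ and variance at most $v^2$, where $v\ge1$. An index $k^*$ is drawn uniformly, and the data $D$ are drawn from $P_{k^*}$.

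The first lemma is a form of the classical coding and soft covering bounds [17, 25].

**Lemma 5.1.** Let $z\ge1$ and $\delta=2z^{-2}+e^{-z/2}$.

(i) If $\log N\le u-2zv$, maximum likelihood identifies $k^*$ with probability at least $1-\delta$.

(ii) If $\log N\ge u+2zv$, then $\mathbb E_Q|N^{-1}\sum_k\Lambda_k-1|\le\delta$, and the posterior probability of $k^*$ has expectation at most $\delta$.

*Proof.* (i) Put $a=Ne^z$. Chebyshev's inequality gives $P_1(\Lambda_1\le a)\le z^{-2}$. For $k\ne1$, conditional independence gives $P_1(\Lambda_k>a)=Q(\Lambda_k>a)\le1/a$. The error probability is thus at most $z^{-2}+e^{-z}$.

(ii) Put $a=Ne^{-z}$, so that $P_1(\Lambda_1>a)\le z^{-2}$. Split each $\Lambda_k$ according to whether $\Lambda_k\le a$, and center both parts conditionally on $\mathcal A$. The average of the first parts has second moment at most $a/N$. The average of the second parts has $L^1$ norm at most $2P_1(\Lambda_1>a)$. This proves the first claim.

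If $w_k$ denotes the posterior probability of $k$, then
$$\mathbb E\big[w_{k^*}\mathbf 1\{\Lambda_{k^*}\le a\}\big]=\frac1N\,\mathbb E_Q\sum_k\Lambda_kw_k\mathbf 1\{\Lambda_k\le a\}\le\frac aN .$$
Adding $P_1(\Lambda_1>a)$ proves the second claim. ∎

Now let $N=MG$, divide the indices into $M$ groups of size $G$, and let $J$ be the group of $k^*$. We write $H$ for entropy and $\mathrm I$ for mutual information.

**Lemma 5.2.** There is an absolute constant $z\ge1$ such that
$$\begin{aligned}\log G\ge u+2zv&\quad\Longrightarrow\quad H(J\mid D)\ge\tfrac34\log M,\\ \log(MG)\le u-2zv&\quad\Longrightarrow\quad H(J\mid D)\le\tfrac14\log M .\end{aligned}$$

*Proof.* Let $\bar\Lambda_j$ be the average of the $\Lambda_k$ over group $j$, and $\bar\Lambda$ their overall average. By convexity, $t\log t\le2(t-1)_+\log M$ for $0\le t\le M$. Under the first hypothesis, Lemma 5.1(ii) applies to each group, so
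$$\mathrm I(J;D)=\frac1M\sum_j\mathbb E_Q\Big[\bar\Lambda_j\log\frac{\bar\Lambda_j}{\bar\Lambda}\Big]\le\frac{\log M}M\sum_j\mathbb E_Q|\bar\Lambda_j-\bar\Lambda|\le2\delta\log M .$$
Under the second hypothesis, Lemma 5.1(i) and Fano's inequality give, for $\delta\le1/2$,
$$H(J\mid D)\le\delta\log M+\delta\log(e/\delta).$$
Since $M\ge2$, a large absolute $z$ gives both conclusions. ∎

### 5.2. Lower bounds for densities

For $0<p\le1$, define
$$f_k(x)=1+\tfrac12\,\varepsilon_k(x/p)\,\mathbf 1\{x<p\}.\tag{5.1}$$
These are densities with values in $[1/2,3/2]$. The functions $f_k-1$ are orthogonal, with squared norm $p/4$.

A sample of size $n'$ fits the setting of Section 5.1. Take $Q=\mu^{\otimes n'}$ and $\Lambda_k=\prod_if_k(X_i)$, and let $\mathcal A$ record which observations are smaller than $p$. Then $u=c_0n'p$, where $c_0=\frac34\log\frac32+\frac14\log\frac12>0$. The variance of $\log\Lambda_1$ is at most $n'p(\log2)^2\le n'p/2$.

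*Proof of Theorem 2.1.* Take $n'=n+1$ and $v=\sqrt{nr}$, which is admissible for all $p\le r$. We may assume that $\log M\le v$. Otherwise we use $\lfloor e^v\rfloor$ candidates and repeat one of them.

With $z$ from Lemma 5.2, set
$$p_1=\frac r2,\qquad G=\big\lceil e^{c_0(n+1)p_1+2zv}\big\rceil,\qquad p_2=p_1+\frac{(4z+2)v}{c_0(n+1)} .$$
If $C_0$ is large enough, then $v\ge1$ and $p_2\le r$. Let $\mathcal H(p)=H(J\mid X_1,\dots,X_{n+1})$. The first hypothesis of Lemma 5.2 holds at $p_1$ and the second at $p_2$, so
$$\mathcal H(p_1)-\mathcal H(p_2)\ge\tfrac12\log M .\tag{5.2}$$

Let $H_b$ be the conditional entropy of $J$ given $b$ observations from the model with $p=1$. Each observation falls in $[0,p)$ with probability $p$, whatever the value of $k^*$, and the other observations carry no information. Hence $\mathcal H(p)=\mathbb EH_B$, where $B$ is binomial with parameters $n+1$ and $p$. If $B'$ is binomial with parameters $n$ and $p$, differentiation gives
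$$\mathrm I(J;X_{n+1}\mid X_1,\dots,X_n)=p\,\mathbb E[H_{B'}-H_{B'+1}]=-\frac{p\,\mathcal H'(p)}{n+1}.$$
By (5.2) and the mean value theorem, for some $p\in[p_1,p_2]$ this quantity is at least $cr(\log M)/v=c\sqrt{r/n}\,\log M$.

Fix this $p$ and use (2.1). The conditional density of $X_{n+1}$ given the sample is $\bar f$, and it is $\bar f_J$ when $J$ is also given. The Kullback–Leibler divergence is at most the $\chi^2$-divergence, and $\bar f\ge1/2$. Therefore
$$\mathrm I(J;X_{n+1}\mid X_1,\dots,X_n)\le\mathbb E\int\frac{(\bar f_J-\bar f)^2}{\bar f}\,d\mu\le2\,\mathbb E\|\bar f_J-\bar f\|^2 .$$
All the $f_k$ belong to $\mathcal F(r)$, so the theorem follows. ∎

*Proof of Theorem 2.2.* Choose $z$ such that $\delta\le1/(8A)$ in Lemma 5.1. Take $n'=n$ and
$$v=\min\Big(\sqrt n,\frac{\log M}{4z+1}\Big),\qquad p=\frac{v^2}n,\qquad G=\lfloor e^{u-2zv}\rfloor ,$$
where $u=c_0v^2$. If $C_A$ is large enough, then $v\ge1$ and $G\ge1$. Moreover $\log G\le u-2zv$ and $\log(MG)\ge u+2zv$.

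Let $\hat f_j$ be the maximum likelihood estimator over group $j$. Lemma 5.1(i) gives $\mathbb E\|\hat f_J-f_{k^*}\|^2\le\delta p/2$. By orthogonality and Lemma 5.1(ii), the Bayes risk without knowledge of $J$ is
$$\frac p4(1-\mathbb Ew_{k^*})\ge\frac p4(1-\delta).$$
The left side of the theorem is therefore at least $(p/4)(1-\delta-2A\delta)\ge p/8$. ∎

### 5.3. Arbitrary estimators in Gaussian noise

By scaling, we take $\sigma=1$.

*Proof of Theorem 4.1(i).* Let $b(\theta)$ be the right side of (4.1), and let $J=J(\theta)$ be an index attaining the minimum. Give $\theta$ a finitely supported prior on $\{b<\infty\}$. Define $\bar\theta$ and $\bar\theta_j$ as in (2.1), and let $w_j(y)=\mathbb P(J=j\mid Y=y)$. For each $j$ with positive prior probability, differentiating the Gaussian mixture densities gives
$$\nabla\log w_j=\bar\theta_j-\bar\theta ,$$
and this gradient is bounded.

Let $Z'$ be an independent standard Gaussian vector, and put $Y'=Y+Z'$ and $Y''=Y-Z'$. Given $\theta$, these are independent with law $N(\theta,2\,\mathrm{Id})$, and $Y$ is their average. The variable
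$$\xi=\langle h(Y')-\theta,\ Y''-\theta\rangle$$
satisfies $\mathbb E[\xi^2\mid\theta]=2r(\theta)\le\rho(\theta)^2$. Gaussian integration by parts in $Y''$ gives
$$\mathbb E\Big[\xi\log\frac1{w_J(Y)}\Big]=\mathbb E\langle\theta-h(Y'),\bar\theta_J-\bar\theta\rangle=\mathbb E\|\bar\theta_J-\bar\theta\|^2 .$$
The last equality uses $\mathbb E[\bar\theta_J-\bar\theta\mid Y,Z']=0$ and $\mathbb E[\theta\mid Y,J]=\bar\theta_J$.

We also have $\mathbb E[\pi_J/w_J(Y)]\le1$. Inequality (3.4) with $q=\tau\pi_J$ thus yields
$$\mathbb E\|\bar\theta_J-\bar\theta\|^2\le\mathbb E\Big[\rho\log\frac\rho{\tau\pi_J}+\frac\rho2\Big]+\frac\tau2\le\mathbb E\Big[\rho\log\frac{e\rho}{\tau\pi_J}\Big].$$
Since $\mathbb E\|\bar\theta_J-\theta\|^2\le\mathbb ER(\hat\theta_J,\theta)$, the Bayes risk is at most $\mathbb Eb(\theta)$.

The risk is convex in the estimator. By the separation theorem in finite dimension, for every finite set $\Theta\subset\{b<\infty\}$ and every $\epsilon>0$, some estimator has risk at most $b+\epsilon$ on $\Theta$.

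Fix $\theta_0$ with $b(\theta_0)<\infty$; if there is none, there is nothing to prove. The sets $\{T:R(T,\theta)\le b(\theta)+\epsilon\}$ are convex subsets of $L^2(N(\theta_0,\mathrm{Id}))$. They are closed by Fatou's lemma, because the Gaussian laws are equivalent. For $\theta=\theta_0$ they are bounded, hence weakly compact. They have the finite intersection property, so they have a common element $\hat\theta$. ∎

*Proof of Theorem 4.1(ii).* The upper bound follows from (i) with the identity as pilot, and from the estimator $T=Y$.

For the lower bound, put $v=\sqrt{2n}$ and assume as before that $\log M\le v$. Let $\vartheta_1,\dots,\vartheta_{MG}$ be independent standard Gaussian vectors. The data $D$ consist of these vectors and $Y_s=\sqrt s\,\vartheta_{k^*}+Z$.

Under $Q$, let $Y_s\sim N(0,(1+s)\mathrm{Id})$ be independent of the $\vartheta_k$, and let $\mathcal A=\sigma(Y_s)$. This is the setting of Section 5.1. Under $P_1$,
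$$\log\Lambda_1=\frac n2\log(1+s)+\frac12\Big(\frac{\|Y_s\|^2}{1+s}-\|Z\|^2\Big),$$
which has mean $u(s)=\frac n2\log(1+s)$ and variance at most $v^2$.

Take $G=\lceil e^{u(1)+2zv}\rceil$, and define $s_2$ by $u(s_2)=u(1)+(4z+2)v$. Then $s_2-1\le C/\sqrt n$. By Lemma 5.2, some realization of the $\vartheta_k$, which we now fix, satisfies
$$H(J\mid Y_1)-H(J\mid Y_{s_2})\ge\tfrac12\log M .$$

For a square integrable vector $\vartheta$, the identity of Guo, Shamai and Verdú [16] states that
$$\frac d{ds}\mathrm I(\vartheta;\sqrt s\,\vartheta+Z)=\frac12\,\mathbb E\big\|\vartheta-\mathbb E[\vartheta\mid\sqrt s\,\vartheta+Z]\big\|^2 .$$
Apply it to $\vartheta=\vartheta_{k^*}$, with and without conditioning on $J$, and subtract. For $\theta=\sqrt s\,\vartheta_{k^*}$ this gives
$$\mathbb E\|\bar\theta_J-\bar\theta\|^2=-2s\,\frac d{ds}H(J\mid Y_s).$$
For some $s\in[1,s_2]$ the right side is at least $c\sqrt n\log M$. The reduction (2.1) concludes the proof. ∎

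### 5.4. The matrix elastic net

We place a rank-one signal just below the spectral detection threshold. The elastic net improves on the zero estimator at this signal. A constrained risk argument in the style of Brown and Low [10], with the second moment computation of [24], shows that such an improvement forces a large risk at zero.

Take $\sigma=1$ and $b=\sqrt{N/2}$, so that $W=Z/b$ is a GOE matrix with limiting spectrum $[-2,2]$. Let $\mathsf m(z)=(-z+\sqrt{z^2-4})/2$ be the Stieltjes transform of the semicircle law. We use the following facts from [14, Theorems 2.1 and 2.2]. For each $\epsilon>0$ and all large $N$, with probability at least $1-N^{-10}$:

- (a) For all $z$ with $|\operatorname{Re}z|\le5$ and $N^{\epsilon-1}\le\eta=\operatorname{Im}z\le1$,
$$\big|(W-z)^{-1}_{11}-\mathsf m(z)\big|\le N^\epsilon\Big(\sqrt{\frac{\operatorname{Im}\mathsf m(z)}{N\eta}}+\frac1{N\eta}\Big).$$
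- (b) All eigenvalues of $W$ are at most $2+N^{\epsilon-2/3}$. Their number in any half-line differs from $N$ times its semicircle mass by at most $N^\epsilon$.

*Proof of Theorem 4.2.* Let $\kappa=aN^{-1/2}$, where the constant $a>0$ is chosen below. Put
$$\lambda=1-\sqrt\kappa,\qquad t=b(2-\kappa),\qquad g(y)=(y-2+\kappa)_+ .$$
Let $\theta=b\lambda xx^{\top}$ for a unit vector $x$.

*Step 1: the gain of the elastic net.* By rotation invariance we may take $x=e_1$. With $B=W+\lambda e_1e_1^\top$, we have $\hat\theta^{\,t}=(b/2)g(B)$. The function $\lambda\mapsto\operatorname{tr}g(W+\lambda e_1e_1^\top)^2$ is convex, with derivative $2g(B)_{11}$. Hence $\operatorname{tr}g(B)^2\le\operatorname{tr}g(W)^2+2\lambda g(B)_{11}$, and
$$\|\theta\|^2-\|\hat\theta^{\,t}-\theta\|^2=b^2\Big(\lambda g(B)_{11}-\tfrac14\operatorname{tr}g(B)^2\Big)\ge\frac N8\Big(2\lambda g(B)_{11}-\operatorname{tr}g(W)^2\Big).\tag{5.3}$$

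Take $\epsilon=1/10$. On the event (b), at most $N\kappa^{3/2}$ eigenvalues of $W$ exceed $2-\kappa$, and none exceeds $2+\kappa$. Off this event, use $\operatorname{tr}g(W)^2\le\operatorname{tr}W^2$ and the Cauchy–Schwarz inequality. For large $N$ we obtain
$$\mathbb E\operatorname{tr}g(W)^2\le5N\kappa^{7/2}.\tag{5.4}$$

Let $\nu$ be the spectral measure of $B$ at $e_1$, and put $\nu_N(A)=\kappa^{-1/2}\nu(2+\kappa A)$. Fix $\zeta$ in the upper half-plane and let $z=2+\kappa\zeta$. Then $\mathsf m(z)=-1+\sqrt{\kappa\zeta}+O(\kappa)$, and the error in (a) is $O(N^{\epsilon-3/8})=o(\sqrt\kappa)$. By the rank-one resolvent formula and the Borel–Cantelli lemma, almost surely for all such $\zeta$,
$$\int\frac{\nu_N(dy)}{y-\zeta}=\frac{\sqrt\kappa\,(W-z)^{-1}_{11}}{1+\lambda(W-z)^{-1}_{11}}\longrightarrow-\frac1{1+\sqrt\zeta}.$$
Thus $\nu_N$ converges vaguely to the measure with density $\sqrt{|y|}/(\pi(1+|y|))$ on $y<0$. This limit does not depend on $a$.

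Since $g(B)_{11}=\kappa^{3/2}\int(1+y)_+\,\nu_N(dy)$, Fatou's lemma gives an absolute constant $c_1>0$ such that $2\lambda\,\mathbb Eg(B)_{11}\ge c_1\kappa^{3/2}$ for large $N$. Choose $a^2=c_1/10$. Then (5.3) and (5.4) give, for every unit vector $x$,
$$R(\hat\theta^{\,t},\theta)\le\|\theta\|^2-cN^{1/4}.\tag{5.5}$$

*Step 2: the cost at zero.* Suppose that the risk of $T$ exceeds the smaller of the two risks by at most $\Delta$, for all $\theta$. At $\theta=0$ this gives $\mathbb E_0\|T\|^2\le\Delta$. Let $x$ be uniform on $\{\pm N^{-1/2}\}^N$. By (5.5),
$$cN^{1/4}-\Delta\le\mathbb E\big[\|\theta\|^2-\|T-\theta\|^2\big]\le2\,\mathbb E\langle T,\theta\rangle .$$

Let $\theta'$ be an independent copy of $\theta$. A change of measure to $\theta=0$ and the Cauchy–Schwarz inequality give
$$\big(\mathbb E\langle T,\theta\rangle\big)^2\le\mathbb E_0\|T\|^2\cdot\mathbb E\big[\langle\theta,\theta'\rangle e^{\langle\theta,\theta'\rangle}\big].$$
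Here $\langle\theta,\theta'\rangle=\lambda^2N\langle x,x'\rangle^2/2$. The even moments of $\sqrt N\langle x,x'\rangle$ are at most those of a standard Gaussian variable. Expanding the exponential therefore gives
$$\mathbb E\big[\langle\theta,\theta'\rangle e^{\langle\theta,\theta'\rangle}\big]\le\frac{\lambda^2}2(1-\lambda^2)^{-3/2}\le\kappa^{-3/4}\le CN^{3/8}.$$
Consequently $cN^{1/4}\le\Delta+C\sqrt\Delta\,N^{3/16}$. This forces $\Delta\ge c'N^{1/8}\ge c'n^{1/16}$ for an absolute constant $c'>0$. ∎
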